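\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\partial}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator*{\osc}{osc}

\begin{document}
\title[Heat kernels with Hardy potentials]{Heat kernel estimates for Schr\"odinger operators with Hardy potentials: a spectral criterion and optimal boundary regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Om\subset\R^N$ be a bounded uniform domain, $d$ the distance to $\pa\Om$, and $|V|\le Cd^{-2}$. We prove that the heat kernel of $-\Delta-V$ has sharp two-sided Gaussian estimates up to the boundary if and only if the bottom of the Dirichlet spectrum in the strip $\{d<r\}$ is at least $cr^{-2}$ for small $r$. We apply this to $-\Delta-\mu d_K^{-2}$, where $K\subset\pa\Om$. In a Lipschitz domain the estimates hold for every closed $K$ and every $\mu$ below the threshold of semiboundedness. If $\pa\Om$ and $K$ are $C^1$ and $K$ has codimension $k$, the threshold is $k^2/4$. At the threshold, semiboundedness implies the estimates if $\dim K\le1$, and it does not if $\dim K\ge2$. Finally, for all $k$ and $\mu\le k^2/4$, we find the optimal modulus of continuity of the tangent planes for the explicit estimates that Barbatis, Gkikas and Tertikas obtained in the $C^2$ case.
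\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

A potential that scales like the Laplacian changes the boundary behaviour of solutions, and beyond a critical coupling it destroys semiboundedness; see \cite{BG,BM,FM}. Let $\Om\subset\R^N$, $N\ge2$, be a bounded domain and let $K\subset\pa\Om$ be closed and nonempty. We write $d=\dist(\cdot,\pa\Om)$, $d_K=\dist(\cdot,K)$ and
\[
L_\mu=-\Delta-\frac{\mu}{d_K^2}.
\]

Suppose that $N\geq3$, that $\pa\Om$ is $C^2$, and that $K$ is a $C^2$ submanifold of codimension $k$ in $\R^N$. Barbatis, Gkikas and Tertikas \cite{BGT} proved that for $\mu\le k^2/4$ and small $t$ the heat kernel of $L_\mu$ satisfies
\begin{equation}\label{explicit}
h(t,x,y)\approx t^{-\frac N2}e^{-c\frac{|x-y|^2}{t}}\prod_{z=x,y}\frac{d(z)}{d(z)+\sqrt t}\Big(\frac{d_K(z)}{d_K(z)+\sqrt t}\Big)^{\gamma}.
\end{equation}
Here $\gamma$ is the larger root of $\gamma^2+k\gamma+\mu=0$, and $\approx$ denotes upper and lower bounds with possibly different values of $c>0$. They deduced estimates for the Green and Martin kernels. The case $K=\pa\Om$ is due to Filippas, Moschini and Tertikas \cite{FMT1,FMT2}, and interior submanifolds are treated in \cite{GN}. These proofs use smoothness to identify the ground state, and then establish functional inequalities for an explicit weight.

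In rough domains, Gyrya and Saloff-Coste \cite{GS} and Lierl and Saloff-Coste \cite{LS} estimate Dirichlet heat kernels in terms of a profile function, for operators without Hardy singularities. Their starting point is the elliptic boundary Harnack principle. For Hardy potentials, Ancona \cite{An} identifies the Martin boundary and Marcus \cite{M} estimates the Green and Martin kernels in Lipschitz domains. Both need a coercivity hypothesis which excludes the critical coupling. The decay of Hardy minimizers in $C^{1,\alpha}$ domains is determined in \cite{LP,DPD}. For recent work on the elliptic boundary Harnack principle in uniform domains see \cite{H}.

One would like to know exactly when two-sided estimates hold, and in particular whether it is enough that the operator be bounded below. We answer both questions.

$\bullet$ For every potential with $|V|\le Cd^{-2}$ in a uniform domain we give a necessary and sufficient condition for two-sided heat kernel estimates. It also yields the parabolic boundary Harnack inequality, Green and Martin kernel estimates, and the Martin representation.

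$\bullet$ For $L_\mu$ in a Lipschitz domain we show that semiboundedness suffices for every $\mu$ except possibly the critical one. For the critical $\mu$ and $C^1$ data, it suffices in general exactly when $\dim K\le1$.

$\bullet$ We prove \eqref{explicit} under a Dini condition, which needs an additional logarithm exactly when $\mu=k^2/4$ and $k\ge2$. These conditions cannot be weakened.

As in the works above, we use the ground state transform and the characterization of the parabolic Harnack inequality by the doubling property and the Poincar\'e inequality \cite{St}. The main new step is an estimate of Agmon type \cite{Ag}. It gives the doubling property of the squared ground state directly, without a boundary Harnack principle and without knowing the ground state.

\section{Main results}

Throughout, $\Om$ is bounded and \emph{uniform}. This means that any $x,y\in\Om$ are joined by a curve in $\Om$ of length at most $C|x-y|$, each point $z$ of which cuts off an arc of length at most $Cd(z)$. Lipschitz domains are uniform. We set
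\[
D=\operatorname{diam}\Om,\qquad B(x,r)=\{y\in\Om:|y-x|<r\},\qquad \Om_r=\{x\in\Om:d(x)<r\}.
\]
For $x\in\overline\Om$ and $r>0$ we fix a point $A_r(x)\in B(x,r)$ with $d(A_r(x))\ge c\min(r,D)$. For a function $w$ we write $w_r(x)=w(A_r(x))$.

Let $V$ be real and measurable with $|V|\le Cd^{-2}$, and put
\[
L=-\Delta-V,\qquad Q(u)=\int_\Om(|\nabla u|^2-Vu^2)\,dx .
\]
If $Q$ is bounded below on $C_c^\infty(\Om)$, then $L$ denotes the Friedrichs extension, $D(Q)$ its form domain, $\lambda$ the bottom of its spectrum and $h$ its heat kernel. A \emph{ground state} is a positive eigenfunction $\phi$ with eigenvalue $\lambda$.

\subsection{Heat kernel and boundary Harnack inequality}

\begin{definition}
A \emph{Harnack weight} is a positive continuous function $w$ on $\Om$ such that $w(x)\asymp w(y)$ whenever $|x-y|\le d(x)/2$. It is \emph{admissible} if moreover
\begin{equation}\label{adm}
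\int_{B(x,r)}w^2\,dy\le Cr^Nw_r(x)^2,\qquad x\in\overline\Om,\ 0<r\le D.
\end{equation}
\end{definition}

\begin{theorem}\label{T1}
The following statements are equivalent.
\begin{itemize}
\item[(a)] There are $c,r_0>0$ such that
\begin{equation}\label{strip}
Q(u)\ge \frac c{r^2}\int_\Om u^2dx,\qquad u\in C_c^\infty(\Om_r),\ 0<r\le r_0.
\end{equation}
\item[(b)] There are an admissible weight $w\in H^1_{loc}(\Om)$ and $\Lambda,\beta>0$ such that $Lw+\Lambda w\ge0$ in $\Om_\beta$.
\item[(c)] $L$ is bounded below and has an admissible ground state $\phi$.
\item[(d)] $L$ is bounded below, and for some Harnack weight $w$ and some $T>0$,
\begin{equation}\label{HK}
h(t,x,y)\approx\frac{w(x)\,w(y)}{w_{\sqrt t}(x)\,w_{\sqrt t}(y)}\,t^{-\frac N2}e^{-c\frac{|x-y|^2}t},\qquad 0<t\le T,\ x,y\in\Om.
\end{equation}
\end{itemize}
If they hold, then $L$ has compact resolvent and every weight in {\rm(d)} is comparable to $\phi$. Moreover, for every $T>0$, estimate \eqref{HK} holds with $w=\phi$, and $h(t,x,y)\asymp e^{-\lambda t}\phi(x)\phi(y)$ for $t\ge T$.
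\end{theorem}

We say that $L$ \emph{has Gaussian estimates} when these statements hold.

\begin{theorem}\label{T2}
Assume that $L$ has Gaussian estimates.

{\rm(i)} There are $\kappa,C>0$ with the following property. If $x\in\overline\Om$, $0<r\le D$, and $v\in C^1((0,r^2);H^1(B(x,r);\phi^2))$ is a nonnegative distributional solution of $\phi^2v_t=\dv(\phi^2\nabla v)$, then
\[
\sup_{(r^2/4,\,r^2/2)\times B(x,\kappa r)}v\le C\inf_{(3r^2/4,\,r^2)\times B(x,\kappa r)}v .
\]

{\rm(ii)} Let $\lambda>0$ and $x_0\in\Om$, and let $G$ be the Green function of $L$. The Martin kernel $M(x,\xi)=\lim_{y\to\xi}G(x,y)/G(x_0,y)$ exists for all $\xi\in\pa\Om$, and
\[
G(x,y)\asymp\phi(x)\phi(y)\int_{|x-y|}^{2D}\frac{s^{1-N}ds}{\phi_s(x)^2},\qquad
M(x,\xi)\asymp\phi(x)\int_{|x-\xi|}^{2D}\frac{s^{1-N}ds}{\phi_s(\xi)^2}.
\]
Every positive solution of $Lu=0$ equals $\int_{\pa\Om}M(\cdot,\xi)\,d\nu(\xi)$ for a unique finite positive measure $\nu$.
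\end{theorem}

\subsection{Hardy potentials}
Let $\mu^*=\sup\{\mu:L_\mu\text{ is bounded below}\}$.

\begin{theorem}\label{T3}
Let $\Om$ be Lipschitz and let $K\subset\pa\Om$ be any nonempty closed set. Then $L_\mu$ has Gaussian estimates for every $\mu<\mu^*$. If $\Om$ is convex, $L_\mu$ has Gaussian estimates for every $\mu\le1/4$.
\end{theorem}

For $\mu<\mu^*$ the elliptic consequences overlap with \cite{An,M}. We turn to the endpoint $\mu^*$.

We call $(\Om,K)$ a \emph{$C^1$ pair of codimension $k$}, $1\le k\le N$, if $\Om$ is a $C^1$ domain and $K\subset\pa\Om$ is a compact $C^1$ submanifold without boundary of dimension $N-k$. As in \cite{BGT}, $K=\pa\Om$ if $k=1$, and $K$ is a point if $k=N$.

\begin{theorem}\label{T4}
{\rm(i)} For every $C^1$ pair, $\mu^*=k^2/4$.

{\rm(ii)} For a $C^1$ pair with $N-k\le1$, the operator $L_{k^2/4}$ has Gaussian estimates if and only if it is bounded below.

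{\rm(iii)} Whenever $N-k\ge2$, there is a $C^1$ pair for which $L_{k^2/4}$ is bounded below but does not have compact resolvent. For this pair \eqref{HK} fails for every Harnack weight.
\end{theorem}

A \emph{modulus} is a bounded continuous nondecreasing function $\om$ on $[0,\infty)$ that vanishes only at $0$. A pair is $C^{1,\om}$ if $\pa\Om$ and $K$ are locally graphs of maps whose derivatives have modulus of continuity $C\om$. Consider the condition
\begin{equation}\label{Dini}
\begin{cases}
\displaystyle\int_0^1\frac{\om(r)}r\,dr<\infty,&\text{if }\mu<k^2/4\text{ or }k=1,\\[3mm]
\displaystyle\int_0^1\frac{\om(r)|\ln r|}r\,dr<\infty,&\text{if }\mu=k^2/4\text{ and }k\ge2.
\end{cases}
\end{equation}

\begin{theorem}\label{T5}
Let $1\le k\le N$ and $\mu\le k^2/4$.

{\rm(i)} If $\om$ satisfies \eqref{Dini}, then for every $C^{1,\om}$ pair $L_\mu$ has Gaussian estimates and $\phi\asymp d\,d_K^\gamma$. In particular \eqref{explicit} holds on every bounded time interval.

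{\rm(ii)} If $\om$ is a concave modulus that violates \eqref{Dini}, then \eqref{explicit} fails for some $C^{1,\om}$ pair.
\end{theorem}

In case (i) we have $\phi_s(x)\asymp(d(x)+s)(d_K(x)+s)^\gamma$, so the estimates of Theorem \ref{T2} are explicit too. For $\mu=0$, condition \eqref{Dini} is the classical one for Hopf's lemma \cite{W,AN}.

\section{Weighted inequalities}

\subsection{Doubling property}
Let $w$ be a Harnack weight and $dm=w^2dx$. The logarithmic bound on the quasihyperbolic metric of a uniform domain \cite{GO} gives an exponent $n\geq1$ such that
\begin{equation}\label{chain}
w(y)\le C\Big(1+\frac{|x-y|}{\min\{d(x),d(y)\}}\Big)^{n}w(x),\qquad x,y\in\Om.
\end{equation}
In particular $w_{2r}(x)\asymp w_r(x)\asymp w_r(y)$ for $|x-y|\le r$. The reverse of \eqref{adm} always holds, as one sees by integrating near $A_{r/2}(x)$. Hence an admissible weight satisfies
\[
m(B(x,r))\asymp r^Nw_r(x)^2,\qquad 0<r\le D,
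\]
and $m$ is a doubling measure on $\overline\Om$, with $m(\pa\Om)=0$.

It is enough to check \eqref{adm} for $x\in\pa\Om$ and small $r$. Indeed, \eqref{adm} is trivial for $r\le d(x)/2$, and otherwise $B(x,r)\subset B(\xi,3r)$ for some $\xi\in\pa\Om$. For $r$ bounded below it only says that $w\in L^2(\Om)$.

\subsection{Poincar\'e inequality}
We use the chain argument of Boman and Jerison; compare \cite{HKo,GS}. For a Whitney cube $P$ of side $\ell_P$ we write $P^*=\frac98P$.

\begin{lemma}\label{poinc}
If $w$ is admissible, then for $x\in\overline\Om$, $r>0$ and $v\in H^1_{loc}(\Om)$,
\[
\inf_{\zeta\in\R}\int_{B(x,r)}|v-\zeta|^2dm\le Cr^2\int_{B(x,Cr)}|\nabla v|^2dm .
\]
\end{lemma}
\begin{proof}
The case $r\le d(x)/2$ is classical, so let $d(x)/2<r\le 2D$. Let $P_0$ be a Whitney cube containing $A_r(x)$, and let $\zeta$ be the Lebesgue mean of $v$ over $P_0^*$.

Let $P'$ be a Whitney cube containing a point $y\in B(x,r)$. Along a uniform curve from $y$ to $A_r(x)$ we have $d(z)\ge c|z-y|$. So $P'$ is joined to $P_0$ by a chain of distinct touching cubes $P$ with $P^*\subset B(x,Cr)$ and $P'\subset CP$. Put $a_P^2=\ell_P^{2-N}\int_{P^*}|\nabla v|^2dx$ for the cubes that occur in these chains. The classical Poincar\'e inequality along the chain gives
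\[
\Big(\frac1{|P'|}\int_{P'}|v-\zeta|^2dx\Big)^{1/2}\le C\sum_Pa_P\mathbf 1_{CP}\qquad\text{on }P'.
\]
Since $w$ is comparable to a constant on $P'$, the left side in the lemma is at most $C\|\sum a_P\mathbf 1_{CP}\|^2_{L^2(m)}$.

Let $f\ge0$ and let $f^*$ be its uncentred maximal function with respect to $m$. By doubling,
\[
\int f\sum a_P\mathbf 1_{CP}\,dm\le C\sum a_P\,m(P)\inf_Pf^*\le C\|f\|_{L^2(m)}\Big(\sum a_P^2\,m(P)\Big)^{1/2}.
\]
Finally $\sum a_P^2m(P)\le Cr^2\int_{B(x,Cr)}|\nabla v|^2dm$, and the lemma follows by duality.
\end{proof}

\subsection{Harnack inequality}
We shall use the following theorem of Sturm \cite{St}; see also \cite[Chapter 2]{GS}.

\emph{Consider a strongly local regular Dirichlet form whose intrinsic metric is complete and induces the topology. Suppose that its balls satisfy, at all scales, the doubling property and the Poincar\'e inequality (with an enlarged ball on the right). Then the scale-invariant parabolic Harnack inequality and H\"older estimate hold for local solutions. The heat kernel is continuous and has two-sided Gaussian bounds, with prefactor the reciprocal of the volume of the ball of radius $\sqrt t$.}

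Let $w$ be admissible and let $\mathcal F_w$ be the closure of $\mathrm{Lip}(\overline\Om)$ in $H^1(\Om;w^2)$. The form $\int|\nabla v|^2dm$ on $\mathcal F_w$ is a strongly local regular Dirichlet form on $L^2(\overline\Om;m)$. Its intrinsic metric lies between $|x-y|$ and $C|x-y|$. So Sturm's theorem applies to its generator $\mathcal L_w=-w^{-2}\dv(w^2\nabla\,\cdot\,)$.

\begin{proposition}\label{weighted}
Let $w$ be admissible. Then $\mathcal L_w$ satisfies the parabolic Harnack inequality, and its heat kernel satisfies
\begin{equation}\label{hw}
h_w(t,x,y)\approx\frac{e^{-c|x-y|^2/t}}{\sqrt{m(B(x,\sqrt t))\,m(B(y,\sqrt t))}},\qquad t>0,\ x,y\in\overline\Om.
\end{equation}
For $\sigma>0$ the kernel $g_\sigma$ of $(\mathcal L_w+\sigma)^{-1}$ is continuous off the diagonal of $\overline\Om\times\overline\Om$, and
\begin{equation}\label{gw}
g_\sigma(x,y)\asymp\int_{|x-y|}^{2D}\frac{s^{1-N}ds}{w_s(x)^2}.
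\end{equation}
There is $\alpha\in(0,1)$ such that local solutions of $\mathcal L_wv+v=0$ in $B(x,R)$ satisfy
\begin{equation}\label{holder}
\osc_{B(x,r)}v\le C(r/R)^\alpha\sup_{B(x,R)}|v|,\qquad r\le R\le D.
\end{equation}
\end{proposition}
\begin{proof}
Estimate \eqref{holder} is the parabolic H\"older estimate for $e^tv$, so only the claims about $g_\sigma=\int_0^\infty e^{-\sigma t}h_w\,dt$ remain. Continuity follows from \eqref{hw} by dominated convergence. By doubling, the denominator in \eqref{hw} may be replaced by $m(B(x,\sqrt t))$. The times $|x-y|^2<t<4D^2$ give the right side of \eqref{gw}. Smaller times contribute at most $C|x-y|^2/m(B(x,|x-y|))$, and larger times at most $C$. Both quantities are bounded by a multiple of that right side.
\end{proof}

\section{Heat and Martin kernel estimates}

A \emph{cut-off sequence for $w$} is a sequence of compactly supported Lipschitz functions $0\le\eta_j\le1$ on $\Om$ such that $\eta_j\to1$ a.e.\ and $\int|\nabla\eta_j|^2w^2dx\to0$.

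Suppose that $L$ has a ground state $\phi$. Then $\phi\in C^1(\Om)$, and $\phi$ is a Harnack weight by the interior Harnack inequality. The identity
\begin{equation}\label{gs}
Q(\phi v)-\lambda\int_\Om\phi^2v^2dx=\int_\Om|\nabla v|^2\phi^2dx
\end{equation}
holds for compactly supported $v$, and by closure $D(Q)=\phi H_0^1(\Om;\phi^2)$. As $\phi\in D(Q)$, we get $1\in H^1_0(\Om;\phi^2)$, and truncation gives a cut-off sequence for $\phi$. For bounded $v\in H^1(\Om;\phi^2)$ we then have $\eta_jv\to v$ in this space. Bounded functions are dense, so
\begin{equation}\label{dense}
H_0^1(\Om;\phi^2)=\mathcal F_\phi=H^1(\Om;\phi^2).
\end{equation}

\begin{proof}[Proof of Theorem \ref{T1}]
(a)$\Rightarrow$(c). Choose Lipschitz functions $\chi_1,\chi_2\geq0$ of $d/r$ such that $\chi_1^2+\chi_2^2=1$, $\chi_1=1$ for $d\le r/4$, and $\chi_1=0$ for $d\ge r/2$. The localization formula
\begin{equation}\label{IMS}
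Q(u)=Q(\chi_1u)+Q(\chi_2u)-\int_\Om(|\nabla\chi_1|^2+|\nabla\chi_2|^2)u^2dx
\end{equation}
and \eqref{strip} give, for $u\in C_c^\infty(\Om)$ and $r\le r_0$,
\[
Q(u)\ge \frac c{r^2}\int\chi_1^2u^2+\int|\nabla(\chi_2u)|^2-\frac C{r^2}\int_{\{d\ge r/4\}}u^2 .
\]
So $Q$ is bounded below, and bounded sets of $D(Q)$ are bounded in $H^1_{loc}(\Om)$. If $u_j\rightharpoonup0$ in $D(Q)$, then $u_j\to0$ in $L^2_{loc}(\Om)$, and the same inequality gives $\limsup\|u_j\|_2^2\le Cr^2$ for every small $r$. Hence the resolvent is compact. Since $Q(|u|)\le Q(u)$, there is a ground state $\phi$.

Fix $\xi\in\pa\Om$ and put $E=e^{-\eps|x-\xi|/r}$ and $\eta=\chi_1E$. The function $\eta\phi$ is the limit in $D(Q)$ of the functions $\eta_j\eta\phi$, which have compact support in $\Om_r$. By \eqref{strip} and \eqref{gs},
\[
(c-\lambda r^2)\int\eta^2\phi^2\le r^2\int|\nabla\eta|^2\phi^2\le2\eps^2\int\eta^2\phi^2+C\int_{\{d\ge r/4\}}E^2\phi^2 .
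\]
Take $2\eps^2=c/4$, and take $r$ so small that $\lambda r^2\le c/4$. We absorb the first term on the right and use \eqref{chain}, obtaining
\begin{align*}
\int_\Om E^2\phi^2\le C\int_{\{d\ge r/4\}}E^2\phi^2
&\le C\phi_r(\xi)^2\int_{\R^N}E^2\Big(1+\frac{|x-\xi|}r\Big)^{2n}dx\\
&\le Cr^N\phi_r(\xi)^2 .
\end{align*}
As $E\ge e^{-\eps}$ on $B(\xi,r)$, the weight $\phi$ is admissible.

(c)$\Rightarrow$(b). Take $w=\phi$.

(b)$\Rightarrow$(a). Let $u=wv\in C_c^\infty(\Om_r)$ with $r<\beta$. Testing the inequality for $w$ with $wv^2$ gives
\[
Q(u)+\Lambda\|u\|_2^2\ge\int|\nabla v|^2dm.
\]
Let $\{\xi_i\}$ be a maximal $r$-separated subset of $\pa\Om$. For a large fixed $R$ and all small $r$, the balls $B(\xi_i,Rr)$ cover $\Om_r$, and each contains a ball of radius $r$ on which $v=0$. By doubling and Lemma \ref{poinc},
\[
\int_{B(\xi_i,Rr)}v^2dm\le Cr^2\int_{B(\xi_i,CRr)}|\nabla v|^2dm .
\]
The larger balls have bounded overlap, so summing gives \eqref{strip} for small $r$.

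(c)$\Rightarrow$(d). By \eqref{gs} and \eqref{dense},
\begin{equation}\label{hh}
h(t,x,y)=e^{-\lambda t}\phi(x)\phi(y)h_\phi(t,x,y).
\end{equation}
Now \eqref{hw} gives \eqref{HK} with $w=\phi$ for every $T$, as well as the large time estimate.

(d)$\Rightarrow$(c). For $2r^2\le T$, the two bounds in \eqref{HK} give
\[
c\,\frac{r^{-2N}w(x)^2}{w_r(x)^4}\int_{B(x,r)}w^2\le\int_\Om h(r^2,x,y)^2dy=h(2r^2,x,x)\le C\,\frac{r^{-N}w(x)^2}{w_r(x)^2}.
\]
So $w$ is admissible, and in particular $w\in L^2(\Om)$. Since $h(T,x,y)\asymp w(x)w(y)$, the operator $e^{-TL}$ is Hilbert--Schmidt. Hence a ground state exists, and $\phi=e^{\lambda T}\int h(T,\cdot,y)\phi(y)\,dy\asymp w$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
By \eqref{dense}, the function $v$ in (i) is a local solution for $\mathcal L_\phi$ up to the boundary. So (i) follows from Proposition \ref{weighted}.

By \eqref{hh} we have $G(x,y)=\phi(x)\phi(y)g(x,y)$, where $g=g_\lambda$. Hence
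\[
M(x,\xi)=\frac{\phi(x)g(x,\xi)}{\phi(x_0)g(x_0,\xi)}.
\]
Since $g(x_0,\cdot)\asymp1$ on $\pa\Om$, both estimates follow from \eqref{gw} and the symmetry of $g$.

The existence of $\nu$ follows from Martin's argument \cite{Ma}. On a smooth subdomain $\Om'\Subset\Om$ containing $x_0$, the solution $u$ is the Green potential of a positive measure $\nu'$ on $\pa\Om'$. The measures $G(x_0,\cdot)\nu'$ have mass $u(x_0)$. A weak limit of them along an exhaustion represents $u$.

For uniqueness, let $\nu$ be a finite signed measure on $\pa\Om$ with $\int g(x,\xi)\,d\nu(\xi)=0$ for all $x\in\Om$. Integration against $f\,dm$ shows that $\nu$ annihilates $(\mathcal L_\phi+\lambda)^{-1}f$ for all $f\in C(\overline\Om)$. By \eqref{hw} and $\mathcal L_\phi1=0$, the semigroup is strongly continuous on $C(\overline\Om)$. So its resolvent has dense range, and $\nu=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
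Denote by $Q_\mu$ the form of $L_\mu$. Hardy's inequality $\int|\nabla u|^2\ge c\int u^2/d^2$ holds in Lipschitz domains, so $\mu^*>0$. Choose $\mu'$ with $\mu_+<\mu'<\mu^*$, and put $\tau=\mu_+/\mu'<1$. For $u\in C_c^\infty(\Om_r)$,
\[
Q_\mu(u)\ge\tau Q_{\mu'}(u)+(1-\tau)\int|\nabla u|^2\ge\big((1-\tau)cr^{-2}-C\big)\int u^2 ,
\]
which gives \eqref{strip}.

If $\Om$ is convex, then $\Delta d\le0$, so $L_\mu d^{1/2}\ge0$ for $\mu\le1/4$. The weight $d^{1/2}$ is admissible, so statement (b) of Theorem \ref{T1} holds.
\end{proof}

\section{Pointwise estimates on eigenfunctions}

\subsection{Regularized distances}
Let $(\Om,K)$ be a $C^{1,\om}$ pair. Every $C^1$ pair is of this type for some $\om$. Fix $a\in(0,1)$ and replace $\om(r)$ by
\[
\sup_{\tau\ge1}\tau^{-a}\om(\tau r)\le\sum_{j\ge0}2^{-ja}\om(2^{j+1}r).
\]
This preserves both conditions in \eqref{Dini}, and it makes $\om(r)/r^a$ nonincreasing. In particular $\om(2r)\le2\om(r)$, $\om(r)/r\to\infty$ as $r\to0$, and
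\begin{equation}\label{mono}
\om(d_K)/d_K\le\om(d)/d .
\end{equation}

\begin{lemma}\label{reg}
There are smooth functions $\rho\asymp d$ and $\delta\asymp d_K$ on $\Om$, not depending on $\om$, such that
\begin{align*}
|\rho/d-1|+|\nabla\rho-\nabla d|+|\rho\Delta\rho|&\le C\om(d)\quad\text{a.e.},\\
|\delta/d_K-1|+\big||\nabla\delta|^2-1\big|+|\delta\Delta\delta-k+1|+|\nabla\rho\cdot\nabla\delta-\rho/\delta|&\le C\om(d_K).
\end{align*}
\end{lemma}
\begin{proof}
Let $\Gamma$ be $\pa\Om$ or $K$, and let $\{\chi_P\}$ be a Whitney partition of unity of $\R^N\setminus\Gamma$. Let $T_P$ be the affine tangent plane of $\Gamma$ at a point nearest to $P$. Near $\Gamma$ put $\rho_\Gamma=\sum\chi_P\dist(\cdot,T_P)$, and extend $\rho_\Gamma$ smoothly and positively. We take $\rho=\rho_{\pa\Om}$ and $\delta=\rho_K$.

Let $x$ be close to $\Gamma$, let $\xi\in\Gamma$ be a nearest point, $r=|x-\xi|$, and let $T$ be the tangent plane at $\xi$. If $x\in\operatorname{supp}\chi_P$, then $T_P$ makes an angle $O(\om(r))$ with $T$ and passes within $O(r\om(r))$ of $\xi$. Therefore
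\[
|D^j(\rho_\Gamma-\dist(\cdot,T))(x)|\le C\om(r)r^{1-j},\qquad j=0,1,2.
\]
This gives all the bounds except the one on $\nabla\rho\cdot\nabla\delta$.

For that bound, let $\xi\in K$ and $\xi'\in\pa\Om$ be nearest to $x$, and let $\nu$ be the inner normal at $\xi'$. Up to errors $O(\om(d_K))$ we have $\nabla\rho=\nu$ and $\nabla\delta=(x-\xi)/d_K$. Since $|\xi-\xi'|\le2d_K$,
\[
(x-\xi)\cdot\nu=d+(\xi'-\xi)\cdot\nu=d+O(d_K\om(d_K)).\qedhere
\]
\end{proof}

\begin{lemma}\label{powers}
The weight $d^pd_K^q$ is admissible if $p\ge0$ and $2(p+q)>-k$. The weight $d\,d_K^q$ has a cut-off sequence if $q\ge-k/2$.
\end{lemma}
\begin{proof}
Let $\xi\in\pa\Om$. If $d_K(\xi)\ge2r$, then $d_K$ is comparable to a constant on $B(\xi,r)$, and \eqref{adm} is clear. Otherwise use $d^pd_K^q\le d_K^{p+q}$ and $|B(\xi,r)\cap\{d_K<s\}|\le Cr^{N-k}s^k$.

A logarithmic cut-off between $d_K=\eps^2$ and $d_K=\eps$ has weighted energy $O(1/|\ln\eps|)$. Multiply it by a linear cut-off between $d=\eps'$ and $d=2\eps'$. For fixed $\eps$, the additional energy tends to $0$ as $\eps'\to0$.
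\end{proof}

\subsection{Subsolutions and supersolutions}
We call $u_\pm\in C(\Om)\cap H^1_{loc}(\Om)$ \emph{barriers} if $u_\pm\asymp d\,d_K^\gamma$ and, for each $\Lambda>0$, $\pm L_\mu u_\pm\ge\Lambda u_\pm$ in some strip $\Om_\beta$.

\begin{lemma}\label{compare}
If barriers exist, then $L_\mu$ has Gaussian estimates and $\phi\asymp d\,d_K^\gamma$.
\end{lemma}
\begin{proof}
By Lemma \ref{powers}, $u_+$ satisfies statement (b) of Theorem \ref{T1}. Fix a small $\beta$. Let $z=\phi-Cu_+$ or $z=cu_--\phi$, with constants chosen so that $z<0$ on $\{d\geq\beta\}$. Then $(L_\mu-\lambda)z\le0$ in $\Om_{2\beta}$.

In the first case $z_+\le\phi$, and in the second $z_+\le Cd\,d_K^\gamma$. Let $\eta_j$ be a cut-off sequence for the relevant weight. Testing with $\eta_j^2z_+$ and using \eqref{strip}, we get
\[
(c\beta^{-2}-\lambda)\int\eta_j^2z_+^2\le\int|\nabla\eta_j|^2z_+^2\longrightarrow0 .
\]
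Hence $z\le0$.
\end{proof}

Set $\theta=2\gamma+k=\sqrt{k^2-4\mu}$ and
\[
I(r)=\int_0^r\frac{\om(s)}s\,ds,\qquad J(r)=\int_0^rt^{-1-\theta}\int_0^ts^{\theta-1}\om(s)\,ds\,dt .
\]
By Fubini's theorem, the finiteness of $J$ is equivalent to the first condition in \eqref{Dini} if $\theta>0$, and to the second if $\theta=0$. When $J$ is finite,
\[
(r\pa_r)^2J+\theta\,r\pa_rJ=\om,
\]
and $I$, $J$, $rJ'$ and $r^2J''$ tend to $0$ with $r$.

\begin{lemma}\label{bar1}
If $J$ is finite, then barriers exist.
\end{lemma}
\begin{proof}
For large constants $M_1,M_2$ put
\[
\psi_\pm(r)=\int_0^re^{\mp M_1I(s)}ds,\qquad\varphi_\pm(r)=r^\gamma(1\mp M_2J(r)),\qquad u_\pm=\psi_\pm(\rho)\varphi_\pm(\delta).
\]
We omit the subscripts. We have
\[
\psi''=\mp M_1\frac{\om}r\psi',\qquad\varphi''+\frac{k+1}r\varphi'+\frac\mu{r^2}\varphi=\mp M_2r^{\gamma-2}\om .
\]
Let $r$ be small in terms of $M_1,M_2$. Then $\psi'$ and $r^{-\gamma}\varphi$ lie in $[\frac12,2]$, and
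\[
|r\psi'-\psi|\le2M_1r\om(r),\qquad r|\varphi'|+r^2|\varphi''|\le Cr^\gamma .
\]
Here and below, $C$ and the $O$-terms do not depend on $M_1,M_2$. If $M_1$ is large, Lemma \ref{reg} gives, for small $\rho$,
\begin{equation}\label{psi}
\mp\Delta\psi(\rho)\ge\frac{M_1}4\frac{\om(\rho)}\rho .
\end{equation}
For small $\delta$ the same lemma gives
\begin{align*}
L_\mu u&=-\varphi\Delta\psi(\rho)-2\psi'\varphi'\,\nabla\rho\cdot\nabla\delta-\psi\Big(\varphi''|\nabla\delta|^2+\varphi'\Delta\delta+\frac{\mu\varphi}{d_K^2}\Big)\\
&=-\varphi\Delta\psi(\rho)\pm M_2\psi\,\delta^{\gamma-2}\om(\delta)+O\big(M_1\rho\,\delta^{\gamma-2}\om(\delta)\big)+O\big(\delta^{\gamma-1}\om(\delta)\big).
\end{align*}
By \eqref{mono} and \eqref{psi},
\[
\pm L_\mu u_\pm\ge\delta^\gamma\Big[\Big(\frac{M_1}8-C\Big)\frac{\om(\rho)}\rho+\Big(\frac{M_2}2-CM_1\Big)\frac{\rho\,\om(\delta)}{\delta^2}\Big].
\]
Choose first $M_1$, then $M_2$, and then $\beta_1$, so that $\pm L_\mu u_\pm\ge\delta^\gamma\om(\rho)/\rho$ for $\delta\le\beta_1$.

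Redefine $\varphi_\pm$ beyond $\beta_1$ so that they are positive and $C^2$. For $\delta\ge\beta_1$, all terms of $L_\mu u$ except $-\varphi\Delta\psi(\rho)$ are bounded. Since $\om(\rho)/\rho\to\infty$ at the boundary, $u_\pm$ are barriers.
\end{proof}

\subsection{The critical case in codimension one}
Here a cancellation removes the logarithm.

\begin{lemma}\label{bar2}
If $k=1$, $\mu=1/4$ and $I$ is finite, then barriers exist.
\end{lemma}
\begin{proof}
We apply Proposition \ref{weighted} to $w=\rho^{1/2}$, and we take $a$ smaller than the resulting exponent $\alpha$. We write $\om$ for $\om(d)$. A computation gives
\begin{equation}\label{F}
\begin{gathered}
\rho^{1/2}L_{1/4}(\rho^{1/2}v)=-\dv(\rho\nabla v)+Fv,\\
F=\frac{|\nabla\rho|^2-\rho^2/d^2}{4\rho}-\frac{\Delta\rho}2 .
\end{gathered}
\end{equation}

\emph{Step 1. There is a continuous vector field $Z$ with $Z=\nabla d+O(\om)$ and $\dv Z=O(\om)$.}
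In a chart where $\Om=\{x_N>f(x')\}$, put
\[
t=x_N-f(x'),\qquad j=\sqrt{1+|\nabla f|^2},\qquad X(x',t)=-t\,(\nabla f/j)*\chi_t,
\]
where $\chi_t$ is a mollifier in $x'$ at scale $t$. Then $\pa_tX=-\nabla f/j+O(\om(t))$ and $\dv'X=O(\om(t))$.

The field $(\pa_tX,\,j-\dv'X)$ is divergence free in the variables $(x',t)$. The change of variables preserves volume, so the field
\[
(\pa_tX,\ j-\dv'X+\nabla f\cdot\pa_tX)=\frac{(-\nabla f,1)}j+O(\om)=\nabla d+O(\om)
\]
is divergence free in $x$. Glue these local fields $Z_i$ with smooth functions $\zeta_i$ whose sum is $1$ near $\pa\Om$. There $\dv Z=\sum\nabla\zeta_i\cdot(Z_i-\nabla d)=O(\om)$. Away from $\pa\Om$ the bounds are trivial.

\emph{Step 2. We have $F=\dv Y+O(\om^2/d)$, where $Y=O(\om)$ and $\dv Y=O(\om/d)$.}
Let $e=\rho/d-1$, so that $e=O(\om)$ and $\nabla e=O(\om/d)$. From $\nabla\rho=(1+e)\nabla d+d\nabla e$ we get
\[
\frac{|\nabla\rho|^2-\rho^2/d^2}{4\rho}=\frac12\nabla d\cdot\nabla e+O\Big(\frac{\om^2}d\Big)=\frac12\dv(eZ)+O\Big(\frac{\om^2}d\Big).
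\]
Since $\dv Z=O(\om)=O(\om^2/d)$, we may take $Y=\frac12(eZ+Z-\nabla\rho)$.

\emph{Step 3. There is a bounded function $U$ with $\dv(\rho\nabla U)=\dv Y+\rho U$ and $\nabla U=O(\om/d)$.}
Let $g=g_1$. By \eqref{gw} and symmetry,
\[
g(x,y)\le C\int_{|x-y|}^{2D}\frac{s^{1-N}ds}{s+d(y)} .
\]
Hence $g(x,y)\le C|x-y|^{1-N}$, and $\int_{P^*}g(x,y)\,dy\le C\ell_P$ for every Whitney cube $P$ of $\Om$. With a Whitney partition of unity $\{\chi_P\}$ put
\[
f_P=\dv(\chi_PY),\quad U_P(x)=-\int g(x,y)f_P(y)\,dy,\quad R_P(x)=\ell_P+\dist(x,P^*).
\]
Then $|f_P|\le C\om(\ell_P)/\ell_P$, $\int f_P=0$, and $R_P(x)\ge cd(x)$. We claim that, with $R=R_P(x)$,
\begin{gather}
|U_P(x)|\le C\om(\ell_P)(\ell_P/R)^{N-1+\alpha},\label{U1}\\
\osc_{B(x,d(x)/2)}U_P\le C\om(\ell_P)(\ell_P/R)^{N-1+\alpha}(d(x)/R)^\alpha.\label{U2}
\end{gather}
For $R\le C\ell_P$, estimate \eqref{U1} follows from the bound on $\int_{P^*}g$. For larger $R$, use $\int f_P=0$ and apply \eqref{holder} to $g(x,\cdot)$ on a ball of radius $cR$ around the centre of $P$.

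For $R\le Cd(x)$, estimate \eqref{U2} follows from \eqref{U1}. For larger $R$ we have $\dist(x,P^*)\ge cR$, and we apply \eqref{holder} to $U_P$ on a ball of radius comparable to $R$ around $x$.

At most $C(R/\ell)^{N-1}$ cubes of side $\ell$ have $R_P(x)\le R$. So the cubes with $R/2<R_P(x)\le R$ contribute at most $C\om(R)$ to the sum of the right sides of \eqref{U1}. We sum over dyadic $R$ between $cd(x)$ and $CD$. Since $a<\alpha$, the function $U=\sum U_P$ satisfies
\[
|U|\le CI(CD),\qquad\osc_{B(x,d(x)/2)}U\le C\om(d(x)).
\]
It solves the required equation, and the interior gradient estimate gives $|\nabla U|\le C\om/d$.

\emph{Step 4.} Define $\tilde J$ by $\tilde J(0)=0$ and $r\tilde J'(r)=\int_0^r\om(s)^2s^{-1}ds$. Then
\[
r\tilde J'(r)\le\om(r)I(r),\qquad\tilde J\le I^2/2.
\]
Near $\pa\Om$ put $u_\pm=\rho^{1/2}e^U(1\mp M_1\tilde J(\rho))$, and extend these functions positively. By \eqref{F} and Steps 2 and 3,
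\begin{align*}
\rho^{1/2}e^{-U}L_{1/4}u_\pm={}&(1\mp M_1\tilde J)\big(F-\dv(\rho\nabla U)-\rho|\nabla U|^2\big)\\
&\pm M_1\big(\dv(\rho\nabla\tilde J(\rho))+2\rho\nabla U\cdot\nabla\tilde J(\rho)\big)\\
={}&\frac{\om(\rho)^2}\rho\big(O(1)\pm M_1(1+o(1))\big)
\end{align*}
as $\rho\to0$. Since $\om(\rho)^2/\rho^2\to\infty$, these functions are barriers when $M_1$ is large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T5} (i)]
Combine Lemmas \ref{compare}, \ref{bar1} and \ref{bar2} with Theorem \ref{T1}.
\end{proof}

\subsection{Optimality}
Write $x=(y,x'')$, where $y=(x_1,\bar x)\in\R^k$. The \emph{flat pair} consists of $\{x_1>0\}$ and $\{y=0\}$.

\begin{proof}[Proof of Theorem \ref{T5} (ii)]
Averaging the dilates $\om(sr)$ over $s\in[\frac12,1]$ with a smooth density, we may assume that $\om$ is smooth on $(0,\infty)$. Let $f(s)=\int_0^{|s|}\om$. By concavity, $f(s)\ge\frac12|s|\om(|s|)$, and $\om(r)\ge cr$ for small $r$. By Theorem \ref{T1}, estimate \eqref{explicit} implies $\phi\asymp d\,d_K^\gamma$. We show that for suitable pairs this forces \eqref{Dini}.

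\emph{Case $k\ge2$.} Take a smooth pair that is flat near $0$. Modify it with a cut-off so that near $0$ we have $\Om=\{x_1>f(|\bar x|)\}$, while $K$ is unchanged. This is a $C^{1,\om}$ pair, and $d_K=r:=|y|$ near $0$.

On the smooth surface $\pa\Om\setminus K$ near $0$, the inner normal derivative satisfies $\pa_\nu\phi\ge cr^\gamma$. Extended by zero, $\phi$ satisfies
\[
\Delta\phi+(\mu r^{-2}+\lambda)\phi=\pa_\nu\phi\,dS\qquad\text{for }r>0.
\]
Let $\chi\ge0$ be a nonzero test function of $x''$ with small support; it is omitted if $k=N$. The function
\[
\Phi(r)=r^{-1-\gamma}\iint\phi(r\vartheta,x'')\,\vartheta_1\chi(x'')\,d\vartheta\,dx'',\qquad\vartheta\in S^{k-1},
\]
is bounded. Now $\vartheta_1$ is a spherical harmonic with eigenvalue $k-1$, and $\vartheta_1\ge c\om(r)$ on $\pa\Om$. Averaging the equation therefore gives, in distributions and for small $r$,
\[
(r\pa_r)^2\Phi+\theta\,r\pa_r\Phi\ge c\om(r)-Cr^2\ge c'\om(r).
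\]
Equivalently, $(r^{1+\theta}\Phi')'\ge c'r^{\theta-1}\om$. The increasing function $r^{1+\theta}\Phi'$ has a nonnegative limit at $0$, since otherwise $\Phi$ would be unbounded. Hence $\Phi'\ge c'J'$. So $J$ is finite, which is \eqref{Dini}.

\emph{Case $k=1$.} Write $x^\circ=(x_3,\dots,x_N)$ and take the convex $C^{1,\om}$ domain
\[
\Om=\{(x_1-1)^2+f(x_2)+|x^\circ|^2<1\}.
\]
With $p=1+\gamma$ we have $L_\mu d^p=\sigma$, where $\sigma=-p\,d^{p-1}\Delta d$ is a nonnegative measure. The Green function $G$ of $L_\mu+1$ is minimal, so
\[
\int G(x,z)\,d\sigma(z)\le d(x)^p.
\]
By Theorem \ref{T2}, $G(x,z)\ge c\,d(x)^pd(z)^p|z|^{2-N-2p}$ when $|x|\le|z|/2$. Letting $x\to0$, we obtain
\begin{equation}\label{fin}
\int_\Om d(z)^p|z|^{2-N-2p}d\sigma(z)<\infty .
\end{equation}

Let $x_2>0$, and let $\xi\in\pa\Om$ be nearest to $x$. By symmetry $\xi_2\ge0$. So the second component of the inner normal at $\xi$ is at most $-c\om(\xi_2)$, and therefore $\xi_2\ge x_2$. Thus $\pa_2d\le-c\om(x_2)$ a.e.\ in $\{x_2>0\}$.

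Since $d$ is concave, $-\Delta d\ge-\pa_2^2d$. It follows that, for small $r$, the measure $-\Delta d$ gives mass at least $cr^{N-1}\om(r)$ to the box
\[
\{r<x_1<2r,\ |x_2|<2r,\ |x^\circ|<r\}.
\]
On this box $d\asymp|x|\asymp r$. So \eqref{fin} yields $\sum_j\om(2^{-j})<\infty$, which is \eqref{Dini}.
\end{proof}

\section{The critical operator for $C^1$ pairs}

\subsection{Positive results}
Let $\psi=\rho^p\delta^q$. By Lemma \ref{reg} and \eqref{mono},
\begin{equation}\label{pq}
\frac{L_\mu\psi}\psi=-\frac{p(p-1)+O(\om(\rho))}{\rho^2}-\frac{q(q+k-2+2p)+\mu}{\delta^2}\qquad\text{in }\Om.
\end{equation}

\begin{proof}[Proof of Theorem \ref{T4} (i)]
Let $\mu<k^2/4$, $q=-k/2$ and $p=1-\eps$, with $\eps>0$ small. By \eqref{pq}, $\psi$ is a supersolution near $\pa\Om$, and it is admissible by Lemma \ref{powers}. So $L_\mu$ is bounded below by Theorem \ref{T1}.

The Hardy constant of the flat pair is $k^2/4$. For $\mu>k^2/4$ it therefore admits a test function of negative energy. Concentrating this function at a point of $K$ makes the Rayleigh quotient tend to $-\infty$.
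\end{proof}

\begin{proof}[Proof of Theorem \ref{T4} (ii)]
Suppose that $L=L_{k^2/4}$ is bounded below. Let $\Lambda>|\lambda|$ and $u=(L+\Lambda)^{-1}f$, where $0\le f\in C_c^\infty(\Om)$ and $f\ne0$. Then $u$ is a Harnack weight and $(L+\Lambda)u\geq0$. By Theorem \ref{T1}, it suffices to show that $u$ is admissible.

Formula \eqref{IMS}, with $\chi_i$ now functions of $d_K$, shows that $\chi u\in H_0^1(\Om)$ for Lipschitz $\chi$ vanishing near $K$. So the extension of $u$ by zero satisfies $-\Delta u\le Cd_K^{-2}u$ in $\R^N\setminus K$. The local maximum principle gives, for every $\tau>0$,
\begin{equation}\label{mv}
\sup_{B(x,R/2)}u\le C_\tau\Big(R^{-N}\int_{B(x,R)}u^\tau\Big)^{1/\tau},\qquad R\le d_K(x)/2 .
\end{equation}

Let $\xi\in\pa\Om$ with $d_K(\xi)\ge4r$. By \eqref{chain}, $u\le C(r/d)^nu_r(\xi)$ in $B(\xi,2r)$. Taking $\tau=1/(2n)$ in \eqref{mv}, we get $u\le Cu_r(\xi)$ in $B(\xi,r)$. Every other boundary ball lies in a ball of radius $5r$ centred on $K$. So it remains to prove \eqref{adm} for $\xi\in K$ and small $r$.

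Take
\[
p=1+\frac1{16k},\qquad q=-\frac k2+\frac14,\qquad s=2-p-q .
\]
Then $q(q+k-2+2p)+k^2/4\ge0$, so \eqref{pq} gives $L\psi\le(C-c\rho^{-2})\psi$. Moreover $2s\ge k+1\ge N$; this is where the hypothesis on $\dim K$ is used.

Put $\Psi=\psi\exp(-\sqrt{1+|x-\xi|^2/r^2})$. Both $\Psi/d$ and $\nabla\Psi$ are in $L^2$, so $\Psi\in H_0^1(\Om)\subset D(Q)$. From $|\nabla\psi|\le C\psi/\rho$ and Young's inequality we get
\[
(L+\Lambda)\Psi\le-c\rho^{-2}\Psi+Cr^{-2}\Psi\,\mathbf 1_{\{d\ge cr\}} .
\]
Test this with nonnegative compactly supported functions that converge to $u$ weakly in $D(Q)$ and a.e. The left side tends to $\int f\Psi\ge0$. Since $\rho^{-2}\psi\ge cd_K^{-s}$, Fatou's lemma and \eqref{chain} give
\[
S:=\int_{B(\xi,2r)}u\,d_K^{-s}\le Cr^{-2}\int_{\{d\ge cr\}}u\Psi\le Cr^{N-s}u_r(\xi).
\]
By \eqref{mv} with $\tau=1$, we have $u\le CSd_K^{s-N}$ in $B(\xi,r)$. As $2s\ge N$,
\[
\int_{B(\xi,r)}u^2\le CS\int_{B(\xi,r)}u\,d_K^{-s}\,d_K^{2s-N}\le Cr^{2s-N}S^2\le Cr^Nu_r(\xi)^2 .
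\]
The converse implication is part of Theorem \ref{T1}.
\end{proof}

\subsection{Counterexamples}
From now on $\mu=k^2/4$. A \emph{bump} is a function $0\le b\in C_c^\infty(\R^{N-1})$ of $(x_2,\dots,x_N)$; if $k\ge2$, we require it to vanish near $\{\bar x=0\}$. It deforms the flat pair into the domain $\{x_1>-b\}$. The singular set is the new boundary if $k=1$, and it remains $\{y=0\}$ if $k\ge2$.

\begin{lemma}\label{well}
There are bumps with arbitrarily small $\|\nabla b\|_\infty$ for which the deformed pair admits a test function $u$ with $Q(u)<0$.
\end{lemma}
\begin{proof}
Let $\kappa>0$ be small.

\emph{Case $k\ge2$.} The cone $\{x_1>-\kappa|\bar x|\}\subset\R^k$ strictly contains a half-space. Its Hardy constant is $(k-2)^2/4$ plus the first Dirichlet eigenvalue of its cross-section, and so it is smaller than $k^2/4$. Take a test function of negative energy and multiply it by a slowly varying cut-off in $x''$. Then let $b$ be $\kappa|\bar x|$, cut off near $\bar x=0$ and near infinity so that the support of $u$ remains in the domain.

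\emph{Case $k=1$.} We first work on one period of the planar domain $\{x_1>-\kappa(1+\cos x_2)\}$. For $u=d^{1/2}v$, with $v$ periodic and vanishing for small and for large $d$,
\[
Q(u)=\int d|\nabla v|^2+\frac12\int(\nabla d-e_1)\cdot\nabla(v^2).
\]
Take $v=\eta(d)+\kappa\zeta(d)\cos x_2$, with $\zeta$ and $\eta$ as follows. The continuous function $\zeta$ equals $-1/(2t)$ on $[2,T]$, is affine on $[1,2]$ and $[T,2T]$, and vanishes elsewhere. The function $\eta\geq0$ has compact support in $(0,\infty)$, equals $1$ on $[1,2T]$, is monotone on either side, and satisfies $\int t\eta'^2dt\le\kappa^2$. Logarithmic cut-offs provide such an $\eta$.

We have $0\le1-\pa_1d\le\kappa^2$. So the regions $d<1$ and $d>2T$ contribute at most $C\kappa^2$, with $C$ independent of $T$. For $1\le d\le2T$ we have $\nabla d=e_1-\kappa\sin x_2\,e_2+O_T(\kappa^2)$. Therefore
\begin{align*}
Q(u)&\le C\kappa^2+\pi\kappa^2\int(t\zeta'^2+t\zeta^2+\zeta)\,dt+O_T(\kappa^3)\\
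&\le\kappa^2\Big(C-\frac\pi4\ln T\Big)+O_T(\kappa^3).
\end{align*}
This is negative if $T$ is large and $\kappa$ is then taken small.

Multiplying by a slowly varying cut-off in $x_2,\dots,x_N$ gives a compactly supported function of negative energy. Let $b$ be $\kappa(1+\cos x_2)$, cut off so far away that $d$ is unchanged on the support of this function.
\end{proof}

\begin{lemma}\label{step}
Let $N-k\ge2$, and let $(\Om,K)$ be a smooth pair that is flat near $0\in K$. Let $b$ be as in Lemma \ref{well}, and let $\lambda'<\lambda$ and $\beta>0$. For all small $\eps$ there is $\tau\in(0,1)$ such that the pair $(\Om',K')$, obtained by inserting the bump $\tau\eps b(\cdot/\eps)$, has the following properties.
\begin{itemize}
\item[(i)] Its lowest eigenvalue is $\lambda'$.
\item[(ii)] There is a compactly supported Lipschitz function $f$ on $\Om'$ with $\|f\|_2=1$, $|\operatorname{supp}f|<\beta$ and $Q(f)<\lambda$.
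\end{itemize}
\end{lemma}
\begin{proof}
(i) Fix $\eps$ and let $\lambda(\tau)$ be the lowest eigenvalue. Then $\lambda(0)=\lambda$, and $\lambda(1)\le-c\eps^{-2}$ by scaling. So it suffices to prove that $\lambda(\tau)$ is continuous. Upper semicontinuity follows by using fixed test functions.

The pairs with $0\le\tau\le1$ are uniformly $C^2$. Hence the constants in Lemmas \ref{compare} and \ref{bar1} and in \eqref{strip} are uniform in $\tau$. So $\lambda(\tau)$ is bounded, and the ground states, normalized at a fixed interior point, are bounded by $Cd\,d_K^{-k/2}$ for their respective pairs.

Let $\tau_j\to\tau$ and $\lambda(\tau_j)\to\lambda_*$. A subsequence of the ground states converges locally uniformly to a solution $\phi_*$ of $L_\mu\phi_*=\lambda_*\phi_*$ for the limit pair, with $0<\phi_*\le Cd\,d_K^{-k/2}$. With the cut-off sequence of Lemma \ref{powers},
\[
Q(\eta_j\phi_*)-\lambda_*\|\eta_j\phi_*\|_2^2=\int|\nabla\eta_j|^2\phi_*^2\longrightarrow0 .
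\]
Hence $\lambda(\tau)\le\lambda_*$, which proves lower semicontinuity.

(ii) Let $u$ be the ground state of $(\Om',K')$ with $\|u\|_2=1$, and let $\phi$ be that of $(\Om,K)$. We have $\Om\subset\Om'$, and $d_{K'}\ge d_K$ in $\Om$. So $v=u/\phi$ satisfies
\[
-\dv(\phi^2\nabla v)+(\lambda-\lambda')\phi^2v\le0\qquad\text{in }\Om .
\]
Let $C\eps\le s\le\sqrt\eps$. By Theorem \ref{T5}, $v$ is bounded outside $B(0,s/2)$. A cut-off sequence for $\phi$ therefore justifies Caccioppoli's inequality there, as well as the use of test functions that do not vanish on $\pa\Om$.

Test with a function $\eta$ that vanishes in $B(0,s)$, equals $1$ outside $B(0,2s)$, and has $|\nabla\eta|\le C/s$. Write $\mathcal A_s=B(0,4s)\setminus B(0,s/2)$. By the Cauchy--Schwarz and Caccioppoli inequalities,
\begin{align*}
(\lambda-\lambda')\int\eta\,u\phi\le\int\phi^2|\nabla v||\nabla\eta|
&\le Cs^{-2}\|\phi\|_{L^2(B(0,2s))}\|u\|_{L^2(\mathcal A_s)}\\
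&\le Cs^{\frac{N-k-2}2}\|u\|_{L^2(\mathcal A_s)} ,
\end{align*}
with $C$ independent of $\eps$. The power of $s$ is bounded because $N-k\ge2$. For one of the dyadic values of $s$ in our range, $\|u\|^2_{L^2(\mathcal A_s)}\le C/|\ln\eps|$. Hence $u\to0$ in measure as $\eps\to0$.

Fix $\beta'>0$. By the local maximum principle, $u$ is bounded on $\{d_{K'}\ge\beta'\}$ uniformly in $\eps$. So its $L^2$ norm on this set tends to $0$. Let $\chi$ be a Lipschitz function of $d_{K'}$ that equals $1$ for $d_{K'}\le\beta'$ and $0$ for $d_{K'}\ge2\beta'$. Then $\|\chi u\|_2\to1$, and by \eqref{gs},
\[
Q(\chi u)=\lambda'\|\chi u\|_2^2+\int|\nabla\chi|^2u^2\longrightarrow\lambda' .
\]
For small $\beta'$, a normalized compactly supported approximation of $\chi u$ is the required $f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4} (iii)]
Start from a smooth pair with a flat part, and let $\lambda_0$ be its lowest eigenvalue. Choose pairwise disjoint closed balls in the flat part, centred on $K$.

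At the $j$-th step, apply Lemma \ref{step} at the centre of the $j$-th ball, with
\[
\lambda'=\lambda_0-1+2^{-j},\qquad\beta=1/j.
\]
We choose the inserted bump to be supported in that ball and to have $C^1$ norm at most $2^{-j}$. This gives a smooth pair with form $Q_j$, and a function $f_j$. Taking $\eps$ small enough, we also keep $Q_j(f_i)<\lambda_0$ for all $i\le j$.

The domains increase to a $C^1$ pair $(\Om,K)$, and $Q_j(u)\to Q(u)$ for every compactly supported Lipschitz function $u$ on $\Om$. Therefore $Q\ge\lambda_0-1$, and $Q(f_j)\le\lambda_0$ for all $j$. On the other hand $\|f_j\|_2=1$ and $|\operatorname{supp}f_j|\to0$, so no subsequence of $(f_j)$ converges in $L^2(\Om)$. The resolvent is not compact, and by Theorem \ref{T1} estimate \eqref{HK} fails for every Harnack weight.
\end{proof}

\end{document}
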